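\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Pointwise convergence of averages along noncommutative cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\dots,T_k$ be measure preserving transformations that generate an amenable group. We show that their averages along cubes converge a.e.\ along every tempered F{\o}lner sequence of the face group. No commutation is assumed. The same holds for every translation invariant group of configurations in an amenable group. For unrelated actions of an amenable group we find the exact condition on the kernels that forces the multiple averages to converge a.e.
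\end{abstract}
\maketitle

\section{Introduction}

Let $(X,\mathcal{B},\mu)$ be a standard probability space and let $T_1,\dots,T_k$ be commuting invertible measure preserving transformations of it. Write $[k]=\{1,\dots,k\}$. The averages along cubes of $2^k-1$ bounded functions are
\begin{equation}\label{classical}
\frac{1}{N^k}\sum_{n_1,\dots,n_k=0}^{N-1}\ \prod_{\emptyset\ne e\subset[k]}f_e\Big(\prod_{i\in e}T_i^{n_i}x\Big).
\end{equation}
When all the $T_i$ are equal, convergence in norm is due to V.~Bergelson \cite{Bergelson} for $k=2$ and to B.~Host and B.~Kra \cite{Host-Kra} in general, and convergence a.e.\ is due to I.~Assani \cite{Assani}. These results have been extended in three directions.
\begin{itemize}
\item For commuting transformations, norm convergence was obtained in \cite{Austin1,Host,Chu}, and convergence a.e.\ by S.~Donoso and W.~Sun \cite{DS}. Their proof goes through strictly ergodic models, following W.~Huang, S.~Shao and X.~Ye \cite{HSY}.
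\item Q.~Chu and N.~Frantzikinakis \cite{CF}, completing \cite{Assani2}, proved convergence a.e.\ when each vertex of the cube carries its own transformation. Their proof uses nilsequences.
\item J.~Griesmer \cite{Griesmer} proved norm convergence for commuting actions of an amenable group.
\end{itemize}
In the pointwise theorems above the parameter runs over $\Z^k$. We show here that it can run over any countable amenable group, and that the transformations need not commute.

All groups will be countable. A \emph{$\Lambda$-system} is a standard Borel probability space with a measure preserving action $(w,x)\mapsto wx$ of the group $\Lambda$. Ergodicity is never assumed. Functions are real, bounded and Borel, and $\E_{w\in F}$ is the average over a finite set $F$. A sequence $(\rho_N)$ of finitely supported probability measures on $\Lambda$ is \emph{good} if
\begin{enumerate}
\item[(G1)] $\sum_w|\rho_N(uw)-\rho_N(w)|\to0$ for each $u\in\Lambda$;
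\item[(G2)] $\sum_w\rho_N(w)f(wx)$ converges a.e.\ for every $\Lambda$-system and every bounded $f$.
\end{enumerate}
A sequence of finite sets is good if the uniform measures on them are. By a theorem of E.~Lindenstrauss \cite{Lindenstrauss}, tempered left F{\o}lner sequences are good, and every left F{\o}lner sequence has a tempered subsequence.

Let $G_1,\dots,G_k$ be subgroups of a group $\Gamma$. For $g\in G_i$ let $g^{[i]}$ be the family indexed by the sets $e\subset[k]$ that equals $g$ if $i\in e$ and $1$ otherwise. The \emph{face group} $\cF=\cF(G_1,\dots,G_k)$ is the subgroup of $\Gamma^{2^k}$ generated by these elements. Thus an element $w=(w_e)$ of $\cF$ is obtained by writing a word with letters from $G_1,\dots,G_k$, and forming $w_e$ by erasing the letters whose index is not in $e$. For $G_1=\dots=G_k=\Gamma$ this is the face group of Host and Kra, used for nonabelian $\Gamma$ in \cite{GGY}; see also \cite{CS}.

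\begin{theorem}\label{t1}
Let $\Gamma$ be amenable, let $G_1,\dots,G_k$ be any subgroups of $\Gamma$, and let $(F_N)$ be a good sequence in their face group $\cF$. For every $\Gamma$-system and all bounded functions $f_e$, the averages
\begin{equation}\label{cube}
\E_{w\in F_N}\prod_{\emptyset\ne e\subset[k]}f_e(w_ex)
\end{equation}
converge a.e. The limit does not depend on $(F_N)$, and it is the limit in $L^2$ along every left F{\o}lner sequence of $\cF$.
\end{theorem}

If $\Gamma=\Z^k$ and the $G_i$ are the axes, then $\cF\cong\Z^k$ and we recover \eqref{classical}. For nilpotent $\Gamma$, the averages \eqref{cube} are polynomial averages of the kind considered in the Furstenberg--Bergelson--Leibman conjecture \cite{BL}, and their convergence in norm follows from \cite{Walsh,ZK}. For general amenable $\Gamma$ even convergence in norm seems to be new. The theorem applies in particular to solvable groups of exponential growth, where $\frac1N\sum_{n<N} f_1(T_1^nx)f_2(T_2^nx)$ can diverge in norm \cite{BL2}.

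For normal subgroups we obtain the corresponding seminorms and a recurrence theorem of Khintchine type. For $\Gamma=G_i=\Z$ and an ergodic system, the first part below is Assani's theorem that the factor $Z_{k-1}$ is pointwise characteristic.

\begin{theorem}\label{t2}
In Theorem \ref{t1} assume that the $G_i$ are normal in $\Gamma$. Then
\[
\tn{f}^{2^k}=\lim_N\E_{w\in F_N}\int\prod_{e\subset[k]}f(w_ex)\,d\mu(x)
\]
is nonnegative, and the limit of \eqref{cube} has $L^1$ norm at most $\prod_{e\neq\emptyset}\tn{f_e}$. For every measurable set $A$ and every $\epsilon>0$, finitely many left translates of
\[
\Big\{w\in\cF:\ \mu\Big(\bigcap_{e\subset[k]}w_e^{-1}A\Big)>\mu(A)^{2^k}-\epsilon\Big\}
\]
cover $\cF$.
\end{theorem}

The method also applies to every group of configurations that is invariant under translation.

\begin{theorem}\label{t3}
Let $\Gamma$ be amenable, let $\Lambda$ be a subgroup of $\Gamma^k$ that contains the diagonal, and let $(F_N)$ be a good sequence in $\Lambda$. For every $\Gamma$-system and all bounded functions $f_i$, the averages $\E_{w\in F_N}f_1(w_1x)\cdots f_k(w_kx)$ converge a.e.
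\end{theorem}

The case where $\Gamma=\Z^k$ and $\Lambda$ is generated by the diagonal and $(T_1,\dots,T_k)$ is \cite[Theorem 1.1]{DS}. Theorem \ref{t3} is our main tool for actions that have no relation to one another. For these we get a complete answer.

\begin{theorem}\label{t4}
Let $\Lambda$ be amenable, let $(F_N)$ be a good sequence in $\Lambda$, and let $K_1,\dots,K_k$, $k\ge2$, be normal subgroups of $\Lambda$. The following are equivalent.
\begin{enumerate}
\item[(a)] $K_lK_m$ has finite index in $\Lambda$ whenever $l\ne m$.
\item[(b)] To each $l$, each $\Lambda/K_l$-system $X_l$ and each bounded function $f_l$ on it one can attach a set of full measure $X_l'\subset X_l$, not depending on the other systems, such that
\[
\E_{w\in F_N}f_1(wx_1)\cdots f_k(wx_k)
\]
converges for every $(x_1,\dots,x_k)\in X_1'\times\dots\times X_k'$.
\item[(c)] For arbitrary measure preserving actions $T_l$ of $\Lambda/K_l$ on one space and all bounded $f_l$, the averages $\E_{w\in F_N}\prod_lf_l(T_l^wx)$ converge a.e.
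\end{enumerate}
\end{theorem}

The actions in (c) may generate a nonamenable group. As an example take $\Lambda=\cF(\Gamma,\dots,\Gamma)$ and $K_e=\{w:w_e=1\}$ for $e\ne\emptyset$. If $i\in e\setminus e'$, the elements $g^{[i]}\in K_{e'}$ represent all of $\Lambda/K_e\cong\Gamma$, so (a) holds. Hence in this case \eqref{cube} converges a.e.\ even when each vertex carries its own action of $\Gamma$. For $\Gamma=\Z$ this is the theorem of \cite{CF}.

One can also form noncommutative cubes by choosing the $k$ edges independently. For $g=(g_1,\dots,g_k)$ let $g^e$ be the product of the $g_i$, $i\in e$, in increasing order of $i$.

\begin{theorem}\label{t5}
Let $G_1,\dots,G_k$ be amenable subgroups of $\Gamma$ such that $G_i$ normalizes $G_j$ for $i<j$, and let $(F^i_N)_N$ be a good sequence in $G_i$. Assume that for each $j$ and each $u\in G_j$
\begin{equation}\label{stable}
\max_p\frac{|p^{-1}up\,F^j_N\,\triangle\, F^j_N|}{|F^j_N|}\longrightarrow0,
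\end{equation}
where $p$ runs over the products $g^e$ with $e\subset[j-1]$ and $g_i\in F_N^i$. Then for every $\Gamma$-system and all bounded functions $f_e$, the averages
\[
\E_{g_1\in F^1_N}\cdots\E_{g_k\in F_N^k}\prod_{\emptyset\neq e\subset[k]}f_e(g^ex)
\]
converge a.e.
\end{theorem}

Condition \eqref{stable} is automatic when the $G_i$ commute with one another, so Griesmer's averages converge a.e. Other examples are given in Section \ref{s5}, where we also show that the condition cannot be dropped.

The proofs need neither nilsystems nor strictly ergodic models. They rest on a pointwise inequality, Lemma \ref{l1}, which bounds the correlation of an orbit with arbitrary weights of lower order by a quantity attached to the extensions of the system. That quantity is made small by the energy argument behind T.~Austin's sated extensions \cite{Austin1,Austin2}, which are also used in \cite{DS}. In Theorem \ref{t4}, correlation functions take the place that nilsequences have in \cite{CF}; for the relation between the two classes in $\Z$ see \cite{Fr}.

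These results do not settle the a.e.\ convergence of $\frac1N\sum_{n<N}\prod_lf_l(T_l^nx)$. There all the functions depend on the same parameter, and Lemma \ref{l1} gives nothing. For that problem see \cite{Bourgain,DS} and the recent preprint \cite{OAI} on mixing transformations.

\section{Two inequalities, and the case of three functions}

If $Y\to X$ is an extension, we regard functions on $X$ as functions on $Y$. We write $\cI_X(H)$ for the $\sigma$-algebra of sets invariant under a subgroup $H$. As our groups are countable, a function that is $H$-invariant a.e.\ can be taken to be $H$-invariant everywhere, and we do so. By (G1) and the mean ergodic theorem, the limit in (G2) is $\E(f|\cI_X(\Lambda))$. In particular, interlacing two good sequences gives a good sequence. A \emph{retraction} of $\Lambda$ is an endomorphism $\pi$ with $\pi\circ\pi=\pi$.

In this section we fix the following data.
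\begin{itemize}
\item A group $\Lambda$ with a good sequence $(\rho_N)$.
\item A retraction $\pi$ of $\Lambda$, possibly the identity, with image $\Lambda_0$.
\item A family $\bH=(H_1,\dots,H_r)$, $r\ge1$, of subgroups of $\Lambda_0$, not necessarily normal.
\end{itemize}
For a $\Lambda_0$-system $X$ put $\cZ(X)=\cI_X(H_1)\vee\dots\vee\cI_X(H_r)$ and
\[
\|f\|_{\bH}=\sup_{Y\to X}\big\|\E(f|\cZ(Y))\big\|_2,
\]
the supremum being over all extensions of $\Lambda_0$-systems. This is a seminorm, and $\|f\|_\bH\le\|f\|_2$. For a bounded function $\phi$ on $\Lambda$ put
\[
[\phi]_\bH=\limsup_N\ \sup_{a_1,\dots,a_r}\Big|\sum_w\rho_N(w)\phi(w)a_1(w)\cdots a_r(w)\Big|,
\]
where $a_i$ runs over all functions $\Lambda\to[-1,1]$ with $a_i(hw)=a_i(w)$ for $h\in H_i$. We call such functions \emph{left $H_i$-invariant}. Finally, let $f_x$ be the function $w\mapsto f(\pi(w)x)$ on $\Lambda$.

\begin{lemma}\label{l1}
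For every $\Lambda_0$-system $(X,\mu)$ and every bounded $f$,
\begin{equation}\label{key}
\int[f_x]_\bH\,d\mu(x)\le\|f\|_\bH.
\end{equation}
\end{lemma}

\begin{proof}
Take a Borel injection $\iota:X\to[0,1]$ and embed $X$ in a shift space by $x\mapsto(\iota(vx),f(vx))_{v\in\Lambda_0}$. In this way we may assume that $X$ is a compact metric space and that the action and $f$ are continuous.

Let $\Omega$ be the compact metrizable space of all tuples $a=(a_1,\dots,a_r)$ in which $a_i:\Lambda\to\{-1,1\}$ is left $H_i$-invariant. The group $\Lambda$ acts continuously on $\Omega$ by $(ua)_i(w)=a_i(wu)$. The continuous function $\beta_i(a)=a_i(1)$ satisfies $\beta_i(wa)=a_i(w)$. In particular it is $H_i$-invariant.

Let $S_N(x)$ be the supremum that occurs in the definition of $S(x)=[f_x]_\bH$. The sum is linear in each $a_i$ and involves finitely many of its values. Hence there is a finite set $\Omega_N\subset\Omega$, not depending on $x$, such that
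\[
S_N(x)=\max_{a\in\Omega_N}\sum_w\rho_N(w)f(\pi(w)x)\prod_i\beta_i(wa).
\]
No absolute value is needed, since $a_1$ can be replaced by $-a_1$. Thus $S_N$ and $S$ are measurable. Let $N_j(x)$ be the least $N\ge j$ with $S_N(x)>S(x)-1/j$, and let $a^j(x)$ be the first maximizer in a fixed enumeration of $\Omega_{N_j(x)}$. Both are measurable in $x$. Define probability measures on $Y=X\times\Omega$ by
\[
\lambda_j=\int\sum_w\rho_{N_j(x)}(w)\,\delta_{(\pi(w)x,\;wa^j(x))}\,d\mu(x),
\]
and let $\lambda$ be a weak$^*$ limit point of $(\lambda_j)$.

Let $u\in\Lambda_0$ act diagonally on $Y$. As $\pi(u)=u$, it sends the point $(\pi(w)x,wa)$ to $(\pi(uw)x,uwa)$. Since $N_j(x)\ge j$, condition (G1) gives $\|u\lambda_j-\lambda_j\|\to0$. So $\lambda$ is $\Lambda_0$-invariant. If $g$ is continuous on $X$, then (G2), applied to the action of $\Lambda$ through $\pi$, shows that for a.e.\ $x$
\[
\sum_w\rho_{N_j(x)}(w)g(\pi(w)x)\longrightarrow\E(g|\cI_X(\Lambda_0))(x).
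\]
By bounded convergence $\int g\,d\lambda=\int g\,d\mu$. Therefore $(Y,\lambda)$ is an extension of $(X,\mu)$.

The function $\beta=\prod_i\beta_i$ is continuous, $\cZ(Y)$-measurable and bounded by $1$. By construction $\int f\beta\,d\lambda_j\ge\int S\,d\mu-1/j$. It follows that
\[
\int S\,d\mu\le\int f\beta\,d\lambda\le\|\E(f|\cZ(Y))\|_2\le\|f\|_\bH.\qedhere
\]
\end{proof}

Call a function \emph{split} if it is a finite sum of products $b_1\cdots b_r$ with $b_i$ bounded and $H_i$-invariant. The second inequality is one step of Austin's construction of sated extensions.

\begin{lemma}\label{l2}
Let $f$ be a bounded function on a $\Lambda_0$-system $X$ and let $\epsilon>0$. There are an extension $(Y,\nu)$ of $X$ and a split function $b$ on $Y$ such that $\|f-b\|_\bH\le\epsilon$ in the system $Y$. Consequently
\begin{equation}\label{approx}
\int[(f-b)_y]_\bH\,d\nu(y)\le\epsilon.
\end{equation}
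\end{lemma}

\begin{proof}
Choose $Y$ so that $f'=\E(f|\cZ(Y))$ satisfies $\|f'\|_2^2\ge\|f\|_\bH^2-\epsilon^2/4$. If $Y'$ extends $Y$, then it extends $X$, and $\cZ(Y')$ contains the lift of $\cZ(Y)$. Hence
\[
\|\E(f-f'|\cZ(Y'))\|_2^2=\|\E(f|\cZ(Y'))\|_2^2-\|f'\|_2^2\le\epsilon^2/4,
\]
that is, $\|f-f'\|_\bH\le\epsilon/2$. Split functions are dense in $L^2(\cZ(Y))$, so we can take $b$ with $\|f'-b\|_2\le\epsilon/2$. Now \eqref{approx} follows from \eqref{key}.
\end{proof}

To pass from a subgroup back to the whole group we use the following result.

\begin{lemma}[Austin {\cite[Theorem 2.1]{Austin2}}]\label{l3}
Let $\Lambda_0\subset\Lambda$ be countable groups, let $X$ be a $\Lambda$-system, and let $Y\to X$ be an extension of $\Lambda_0$-systems. There is an extension of $\Lambda$-systems $\tilde X\to X$ that is a composition $\tilde X\to Y\to X$, where $\tilde X\to Y$ is a factor map of $\Lambda_0$-systems.
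\end{lemma}

Before the general proof, let us see what these lemmas do for the averages of three functions
\[
\frac1{N^2}\sum_{n,m=0}^{N-1}f_1(T_1^nx)f_2(T_2^mx)f_3(T_1^nT_2^mx),
\]
with $T_1$ and $T_2$ commuting. For each $x$ the first two factors are admissible weights for the two axes of $\Z^2$. By \eqref{approx} we may replace $f_3$, in an extension and with a small error, by a sum of products $b_1b_2$ with $b_i\circ T_i=b_i$. For such a product the summand becomes $(f_1b_2)(T_1^nx)\,(f_2b_1)(T_2^mx)$. The top vertex has been absorbed by the other two, and Birkhoff's theorem finishes the argument. In general we remove one vertex at a time in this way.

\section{Proof of Theorem \ref{t1}}

For $e\subset[k]$ and $w\in\cF$ define $\pi_e(w)$ by $\pi_e(w)_{e'}=w_{e\cap e'}$. We record three facts.
\begin{itemize}
\item The map $\pi_e$ is a homomorphism. It fixes $g^{[i]}$ if $i\in e$ and sends it to $1$ otherwise. So it is a retraction of $\cF$.
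\item We have $\pi_e\pi_{e'}=\pi_{e\cap e'}$. These retractions therefore commute, even though the groups $G_i$ need not.
\item If $\cF$ acts on $X$ through the coordinate $w_{[k]}$, then $w_ex=\pi_e(w)x$.
\end{itemize}
Convergence a.e.\ in Theorem \ref{t1} is thus a special case of the next statement.

\begin{proposition}\label{p1}
Let $\cP$ be a finite commutative semigroup of retractions of $\Lambda$, and let $(\rho_N)$ be good. For every $\Lambda$-system $X$ and all bounded functions $f_\sigma$, the averages
\[
M_N(x)=\sum_w\rho_N(w)\prod_{\sigma\in\cP}f_\sigma(\sigma(w)x)
\]
converge a.e.
\end{proposition}

\begin{proof}
If $\cP$ has one element this is (G2). Let $|\cP|\ge2$, and assume the proposition for all smaller semigroups and all $\Lambda$-systems. We may suppose that $|f_\sigma|\le1$.

Choose $\pi\in\cP$ whose image $\Lambda_0$ is maximal for inclusion, and put $\cP'=\cP\setminus\{\pi\}$. If $\sigma\tau=\pi$ with $\sigma,\tau\in\cP$, then the image of $\sigma$ contains $\Lambda_0$, hence equals it, and so $\sigma=\pi\sigma=\sigma\pi=\pi$. This proves that
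\begin{equation}\label{ideal}
\sigma\tau\in\cP'\qquad\text{for }\sigma\in\cP',\ \tau\in\cP.
\end{equation}
In particular $\cP'$ is a semigroup.

For $\sigma\in\cP'$ let $H_\sigma=\Lambda_0\cap\ker\sigma$. Apply Lemma \ref{l2} to $f_\pi$, with the retraction $\pi$ and this family $\bH$, and then apply Lemma \ref{l3}. We obtain an extension $(\tilde X,\tilde\mu)$ of the $\Lambda$-system $X$ and a split function $b$ on it with
\[
\int[(f_\pi-b)_x]_\bH\,d\tilde\mu(x)\le\epsilon.
\]
Let $M_N'$ be the average on $\tilde X$ obtained from $M_N$ by putting $b$ in the place of $f_\pi$. For each $x$ the function $w\mapsto f_\sigma(\sigma(w)x)$ is left $H_\sigma$-invariant. Hence
\begin{equation}\label{close}
\int\limsup_N|M_N-M_N'|\,d\tilde\mu\le\epsilon.
\end{equation}

Let $\prod_{\sigma\in\cP'}b_\sigma$ be one of the terms of $b$. The element $\pi(w)\,(\sigma\pi(w))^{-1}$ lies in $\ker\sigma$, and it lies in $\Lambda_0$ because $\sigma\pi=\pi\sigma$. So it belongs to $H_\sigma$, and
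\[
b_\sigma(\pi(w)x)=b_\sigma(\sigma\pi(w)x).
\]
By \eqref{ideal}, $M_N'$ is a finite sum of averages attached to the semigroup $\cP'$ and the system $\tilde X$. It converges a.e.\ by the induction assumption. From \eqref{close} we get
\[
\int\Big(\limsup_NM_N-\liminf_NM_N\Big)\,d\mu\le2\epsilon,
\]
and $\epsilon$ is arbitrary.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{t1}.}
Two good sequences give the same limit, because they can be interlaced. Given any left F{\o}lner sequence, each of its subsequences has a good subsequence, along which the averages tend to this limit in $L^2$. So they tend to it in $L^2$ along the whole sequence. \qed

\smallskip
We will need one more remark. If $c$ is a bounded function on an amenable group and $\E_{w\in F_N}c(w)\to\alpha$ for every left F{\o}lner sequence, then for each such sequence
\begin{equation}\label{unif}
\sup_v\big|\E_{w\in F_N}c(wv)-\alpha\big|\longrightarrow0.
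\end{equation}
Indeed $(F_Nv_N)$ is a left F{\o}lner sequence for any choice of the $v_N$.

\section{Proof of Theorem \ref{t2}}

We may assume that $\Gamma$ acts continuously on a compact metric space $X$. The group $\cF$ acts coordinatewise on $X^{2^k}$. Let $\mu_\Delta$ be the copy of $\mu$ on the diagonal, and let $\cK$ be the weak$^*$ closed convex hull of $\{w\mu_\Delta:w\in\cF\}$.

By Theorem \ref{t1} the measures $\E_{w\in F_N}w\mu_\Delta$ converge to an $\cF$-invariant measure $\mu^{[k]}\in\cK$. All their marginals equal $\mu$, so the integrals of $\bigotimes_ef_e$ converge for bounded Borel $f_e$ as well as for continuous ones. Apply \eqref{unif} to $c(w)=\int\prod_ef_e(w_ex)\,d\mu$, with the $f_e$ continuous. It shows that $\E_{w\in F_N}w\lambda\to\mu^{[k]}$ for every $\lambda\in\cK$. Hence
\begin{equation}\label{unique}
\mu^{[k]}\text{ is the only $\cF$-invariant measure in }\cK.
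\end{equation}
Since the $G_i$ are normal, a diagonal element $g^\Delta=(g,\dots,g)$, $g\in\Gamma$, normalizes $\cF$. It also fixes $\mu_\Delta$. By \eqref{unique} it preserves $\mu^{[k]}$.

Write $X^{2^k}=X^{2^{k-1}}\times X^{2^{k-1}}$ according to whether $k\notin e$ or $k\in e$. Let $\cF'$ and $\mu^{[k-1]}$ be the face group and the measure attached to $G_1,\dots,G_{k-1}$, with $\mu^{[0]}=\mu$. Then
\[
\cF=\{(v,nv):\ v\in\cF',\ n\in R\},
\]
where $R$ is generated by the elements $vg^\Delta v^{-1}$ with $v\in\cF'$ and $g\in G_k$. The amenable group $R$ preserves $\mu^{[k-1]}$ and is normalized by $\cF'$. So the measure $\lambda$ defined by
\begin{equation}\label{square}
\int\Phi\otimes\Psi\,d\lambda=\int\E(\Phi|\cI(R))\,\E(\Psi|\cI(R))\,d\mu^{[k-1]}
\end{equation}
is $\cF$-invariant. It lies in $\cK$. Indeed, averaging $\mu_\Delta$ over the elements $(v,v)$ gives in the limit the diagonal copy of $\mu^{[k-1]}$, and averaging this copy over the elements $(1,n)$ gives $\lambda$ by the mean ergodic theorem. By \eqref{unique}, $\lambda=\mu^{[k]}$.

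The definition of $\mu^{[k]}$ does not use the order of the indices, so a formula like \eqref{square} holds in each direction $i$. It follows that $\tn{f}^{2^k}=\int\bigotimes_ef\,d\mu^{[k]}\ge0$ and that
\[
\Big|\int\bigotimes_ef_e\,d\mu^{[k]}\Big|^2\le\int\bigotimes_ef_{e\setminus\{i\}}\,d\mu^{[k]}\int\bigotimes_ef_{e\cup\{i\}}\,d\mu^{[k]}.
\]
Using this for $i=1,\dots,k$ in turn gives $|\int\bigotimes_ef_e\,d\mu^{[k]}|\le\prod_e\tn{f_e}$. Take for $f_\emptyset$ the sign of the limit of \eqref{cube}. As $\tn{f_\emptyset}\le1$, the first assertion follows.

Formula \eqref{square} also gives
\[
\int\bigotimes_{e\subset[k]}1_A\,d\mu^{[k]}\ge\Big(\int\bigotimes_{e\subset[k-1]}1_A\,d\mu^{[k-1]}\Big)^2\ge\dots\ge\mu(A)^{2^k}.
\]
By \eqref{unif}, for $N$ large the set $B$ in the statement meets $F_Nv$ for every $v\in\cF$. This means that $F_N^{-1}B=\cF$. \qed

\section{Proof of Theorem \ref{t3}}

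Identify $\Gamma$ with the diagonal of $\Gamma^k$. The maps $w\mapsto(w_i,\dots,w_i)$ are retractions of $\Lambda$ onto $\Gamma$, so it is enough to prove the following.

\begin{proposition}\label{p2}
Let $\pi_1,\dots,\pi_k$ be retractions of $\Lambda$ with the same image $\Gamma$, and let $(\rho_N)$ be good. For every $\Gamma$-system $X$ and all bounded $f_i$, the averages
\[
M_N(x)=\sum_w\rho_N(w)\prod_{i=1}^kf_i(\pi_i(w)x)
\]
converge a.e. The corresponding averages along any left F{\o}lner sequence converge in $L^2$ to the same limit.
\end{proposition}

\begin{proof}
For $k=1$ convergence a.e.\ is (G2). Let $k\ge2$, assume the result for $k-1$ retractions and all $\Gamma$-systems, and suppose that $|f_i|\le1$.

Let $\Lambda$ act on $X$ through $\pi_k$. This extends the given action of $\Gamma$, and the last factor in $M_N$ becomes $f_k(wx)$. Apply Lemma \ref{l2} to $f_k$, with the identity as the retraction and with $H_i=\ker\pi_i$ for $i<k$. We get an extension $(Y,\nu)$ of $\Lambda$-systems, hence of $\Gamma$-systems, and a split function $b$ on it. Put
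\[
M_N'(y)=\sum_w\rho_N(w)\,b(wy)\prod_{i<k}f_i(\pi_i(w)y).
\]
The function $w\mapsto f_i(\pi_i(w)y)$ is left $H_i$-invariant, so \eqref{approx} gives
\[
\int\limsup_N|M_N-M_N'|\,d\nu\le\epsilon.
\]
If $b_i$ is $H_i$-invariant, then $b_i(wy)=b_i(\pi_i(w)y)$, because $w\,\pi_i(w)^{-1}\in H_i$. Thus $M_N'$ is a finite sum of averages attached to $\pi_1,\dots,\pi_{k-1}$ and the $\Gamma$-system $Y$, and it converges a.e. Letting $\epsilon\to0$ we find, as before, that $M_N$ converges a.e. The last assertion follows as at the end of the proof of Theorem \ref{t1}.
\end{proof}

\section{Proof of Theorem \ref{t4}}

Let $\rho_N$ be the uniform measure on $F_N$. Clearly (b) implies (c). We first show that (a) implies (b), using the following notation.
\begin{itemize}
\item $\bH_l$ is the family $(K_m)_{m\ne l}$. The retraction of Section 2 is the identity.
\item A \emph{correlation function of type $l$} is a function on $\Lambda$ of the form
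\begin{equation}\label{corr}
c(w)=\int\prod_{m\ne l}b_m(wz)\,d\eta(z).
\end{equation}
Here $\Lambda$ acts on a standard Borel space $Z$, the probability measure $\eta$ is only required to be $K_l$-invariant, and $b_m$ is bounded and everywhere $K_m$-invariant.
\item $\cC_l$ is the linear span of the correlation functions of type $l$.
\end{itemize}
Because the subgroups are normal, the function \eqref{corr} is constant on the cosets of $K_l$, and $w\mapsto c(tw)$ is again a correlation function of type $l$ for each $t\in\Lambda$.

\begin{lemma}\label{l4}
Let $f$ be a bounded function on a $\Lambda/K_l$-system $X$. For a.e.\ $x$ we have $\inf_{c\in\cC_l}[f_x-c]_{\bH_l}=0$.
\end{lemma}

\begin{proof}
Regard $X$ as a $\Lambda$-system and fix $j\ge1$. Lemma \ref{l2} gives an extension $(Y,\nu)$, on which $K_l$ may act nontrivially, and a split function $b$ with $\|f-b\|_{\bH_l}\le4^{-j}$. Put $\bar b=\E(b|\cI_Y(K_l))$. The function $f$ is $K_l$-invariant, so $f-\bar b$ is an $L^2$ limit of convex combinations of the functions $(f-b)\circ\kappa$, $\kappa\in K_l$. The $K_m$ being normal, the $\sigma$-algebra $\cZ(Y')$ is $\Lambda$-invariant for every extension $Y'$. So all these functions have the same seminorm, and $\|f-\bar b\|_{\bH_l}\le4^{-j}$. By Lemma \ref{l1} and Markov's inequality,
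\begin{equation}\label{markov}
[f_y-\bar b_y]_{\bH_l}\le2^{-j}
\end{equation}
outside a set of $\nu$-measure at most $2^{-j}$.

Let $(\nu_y)$ be the disintegration of $\nu$ over $\cI_Y(K_l)$. This $\sigma$-algebra is $\Lambda$-invariant. Hence for a.e.\ $y$ the measure $\nu_y$ is $K_l$-invariant and
\[
\bar b(wy)=\int b(wz)\,d\nu_y(z)\qquad\text{for all }w\in\Lambda.
\]
Thus $\bar b_y\in\cC_l$ for a.e.\ $y$. Also $f_y=f_x$ for a.e.\ $y$, where $x$ is the image of $y$. Disintegrating $\nu$ over $X$ and using \eqref{markov}, we see that the infimum in the statement is at most $2^{-j}$ outside a set of measure at most $2^{-j}$. Since $j$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{l5}
Assume (a). If $c_l\in\cC_l$ for each $l$, then $\sum_w\rho_N(w)\prod_lc_l(w)$ converges.
\end{lemma}

\begin{proof}
By linearity we may assume that $c_l$ has the form \eqref{corr}, with data $Z_l$, $\eta_l$, $b_{l,m}$. Put $C=\prod_lc_l$ and
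\[
P=\{(l,m):l\ne m\},\qquad\Lambda_1=\bigcap_{(l,m)\in P}K_lK_m,\qquad G=K_1\times\dots\times K_k.
\]
The subgroup $\Lambda_1$ is normal and of finite index, and $(Z,\eta)=\prod_l(Z_l,\eta_l)$ is a $G$-system. We are going to express $C$ on $\Lambda_1$ in terms of this system.

Let $L$ be the set of all
\[
\xi=\big(w,(u_l)_{l\in[k]},(s^p)_{p\in P}\big)\in\Lambda_1\times\Lambda^k\times G^P
\]
such that
\[
u_l\in K_lw\quad\text{and}\quad s^{(l,m)}_l\in K_mu_l\qquad\text{for all }(l,m)\in P.
\]
Here $s_l$ denotes the $l$-th coordinate of $s\in G$. These conditions are congruences modulo normal subgroups, so $L$ is a group, and it is amenable. The homomorphism $\xi\mapsto w$ maps $L$ onto $\Lambda_1$. Indeed we can take $u_l=w$, and $K_l\cap K_mw$ is not empty for $w\in\Lambda_1$.

The map $\theta(s)=(1,(s_l)_l,(s)_{p\in P})$ embeds $G$ in $L$. For each $p\in P$, the map $\pi_p(\xi)=\theta(s^p)$ is a retraction of $L$ onto $\theta(G)$, which we identify with $G$. Put $f_{(l,m)}(z)=b_{l,m}(z_l)$. The invariance of $b_{l,m}$ under $K_m$, and then that of $c_l$ under $K_l$, give
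\[
\int\prod_{p\in P}f_p(\pi_p(\xi)z)\,d\eta(z)=\prod_l\int\prod_{m\ne l}b_{l,m}(u_lz_l)\,d\eta_l(z_l)=\prod_lc_l(u_l)=C(w).
\]
By Proposition \ref{p2}, the averages of the left side have the same limit $\alpha$ along all left F{\o}lner sequences of $L$. Apply \eqref{unif} in $L$ and project to $\Lambda_1$. For each $\epsilon>0$ we get a finitely supported probability measure $\tau$ on $\Lambda_1$ with
\[
\Big|\sum_u\tau(u)C(uw)-\alpha\Big|\le\epsilon\qquad\text{for all }w\in\Lambda_1.
\]

The same reasoning applies to $w\mapsto C(tw)$ for each $t\in\Lambda$, with some number $\alpha_t$ in the place of $\alpha$. By (G1), the measures $w\mapsto\rho_N(tw)$ on $\Lambda_1$ are asymptotically left invariant, and their masses tend to $1/[\Lambda:\Lambda_1]$. Therefore
\[
\sum_{w\in\Lambda_1}\rho_N(tw)C(tw)\longrightarrow\frac{\alpha_t}{[\Lambda:\Lambda_1]}.
\]
It remains to sum over the finitely many cosets $t\Lambda_1$.
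\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{t4}.}
Assume (a), and let $X_l'$ be the set given by Lemma \ref{l4} for $f_l$. We may suppose that $|f_l|\le1$. Fix $x_l\in X_l'$ and put $\phi_l(w)=f_l(wx_l)$. Given $\epsilon>0$, choose $c_1\in\cC_1,\dots,c_k\in\cC_k$, in this order, so that
\[
[\phi_l-c_l]_{\bH_l}\prod_{m<l}\|c_m\|_\infty\le\epsilon.
\]
We have
\[
\prod_l\phi_l-\prod_lc_l=\sum_lc_1\cdots c_{l-1}(\phi_l-c_l)\phi_{l+1}\cdots\phi_k,
\]
and both $\phi_m$ and $c_m$ are left $K_m$-invariant. So the upper limit of the absolute value of the averages of the left side is at most $k\epsilon$. Together with Lemma \ref{l5} this proves (b).

Finally suppose that (a) fails, say that $Q=\Lambda/K_1K_2$ is infinite. We adapt a well known example for $\Z$ (see \cite{Berend}). Let $\bar\rho_N$ be the image of $\rho_N$ in $Q$. By (G1), $\bar\rho_N(q)\to0$ for each $q\in Q$. Hence there are $N_1<N_2<\cdots$ and disjoint finite sets $D_j\subset Q\setminus\{1\}$ with $\bar\rho_{N_j}(D_j)\ge3/4$. Let $s=(-1)^j$ on $D_j$ and $s=1$ elsewhere.

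On $X=\{-1,1\}^Q$ with the uniform product measure, put
\[
(T_1^qx)(p)=x(pq),\qquad(Vx)(p)=s(p)x(p),\qquad T_2^q=VT_1^qV.
\]
Take $f_1(x)=f_2(x)=x(1)$, and let the other actions be trivial and the other functions be $1$. Then $f_1(T_1^qx)f_2(T_2^qx)=s(q)$, so the averages in (c) diverge at every point. \qed

\section{Proof of Theorem \ref{t5}}\label{s5}

For $u\in G_i$ let $D_i(u)\in\Gamma^k$ have the entry $u$ in the positions $i,\dots,k$ and $1$ elsewhere. Let $D^e(g)$ be the product of the $D_i(g_i)$, $i\in e$, in increasing order. For $i<j$ we have $D_i(v)^{-1}D_j(u)D_i(v)=D_j(v^{-1}uv)$. It follows that for $j\in e$ and $u\in G_j$
\begin{equation}\label{move}
D_j(u)D^e(g)=D^e(g'),\qquad g'_j=p^{-1}up\,g_j,\quad g_i'=g_i\ \ (i\ne j),
\end{equation}
where $p=g^{e\cap[j-1]}$. So the elements $D^e(g)$ form a group $\Lambda_e$. Reading the coordinates from left to right, we see that $D^e(g)$ determines $(g_i)_{i\in e}$. Let $\rho_N^e$ be the law of $D^e(g)$ when the $g_i$ are independent and uniform in $F_N^i$.

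\begin{lemma}\label{l6}
The sequence $(\rho^e_N)$ is good in $\Lambda_e$.
\end{lemma}

\begin{proof}
Condition (G1) holds for the generators $D_j(u)$ by \eqref{move} and \eqref{stable}, and hence for all elements. On a $\Lambda_e$-system put $A_N^if(x)=\E_{u\in F_N^i}f(D_i(u)x)$. Averaging with respect to $\rho_N^e$ is a composition of the operators $A^i_N$, $i\in e$. So (G2) will follow if $A^i_Nh_N$ converges a.e.\ whenever $(h_N)$ is uniformly bounded and $h_N\to h$ a.e. This is the classical argument of Maker. For each $n$,
\[
\limsup_N|A^i_N(h_N-h)|\le\E\Big(\sup_{m\ge n}|h_m-h|\ \Big|\ \cI(D_i(G_i))\Big)\quad\text{a.e.},
\]
and the right side tends to $0$ a.e.\ as $n\to\infty$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{t5}.}
The group $\Lambda=\Lambda_{[k]}$ acts on $X$ through its last coordinate, and then $D^e(g)x=g^ex$. We show that for every $\Lambda$-system, and every nonempty family $\mathcal{E}$ of subsets of $[k]$ that is closed under taking subsets, the averages
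\[
M_N(x)=\E_{g_1\in F_N^1}\cdots\E_{g_k\in F_N^k}\prod_{e\in\mathcal{E}}f_e(D^e(g)x),\qquad|f_e|\le1,
\]
converge a.e. We use induction on $|\mathcal{E}|$, the case $\mathcal{E}=\{\emptyset\}$ being trivial.

Let $e\ne\emptyset$ be maximal in $\mathcal{E}$. Apply Lemma \ref{l2} to $f_e$ in the group $\Lambda_e$, with the sequence $(\rho_N^e)$, the identity retraction and the subgroups $H_i=D_i(G_i)$, $i\in e$. By Lemma \ref{l3} we may take the split function $b$ to be defined on an extension $(\tilde X,\tilde\mu)$ of $\Lambda$-systems. Let $M'_N$ be the average with $b$ in the place of $f_e$.

Fix $x$ and the $g_j$ with $j\notin e$. Every other member of $\mathcal{E}$ omits some $i\in e$, and then its factor in $M_N$ does not depend on $g_i$. By \eqref{move}, this factor is left $H_i$-invariant as a function of $D^e(g)\in\Lambda_e$. In the definition of $[\,\cdot\,]_\bH$ the supremum over the weights is taken before the limit in $N$. We may therefore average over the $g_j$ with $j\notin e$, and \eqref{approx} gives $\int\limsup_N|M_N-M'_N|\,d\tilde\mu\le\epsilon$.

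In \eqref{move} we can choose $u$ so that $g_j'=1$. Hence an $H_j$-invariant function satisfies $b_j(D^e(g)x)=b_j(D^{e\setminus\{j\}}(g)x)$. So $M_N'$ is a linear combination of averages attached to $\mathcal{E}\setminus\{e\}$, and it converges a.e. Letting $\epsilon\to0$ completes the induction. \qed

\medskip
We close with the case $G_1=\dots=G_k=\Gamma$, where the cube consists of all the ordered products $g_{i_1}\cdots g_{i_r}x$. Condition \eqref{stable} holds in each of the following situations.
\begin{itemize}
\item $\Gamma$ is any amenable group and $F_N^i=F_{N+i}$, where $(F_n)$ is a sufficiently sparse subsequence of a given left F{\o}lner sequence. It is enough to take $(F_n)$ tempered, with $|p^{-1}upF_n\triangle F_n|\le|F_n|/n$ whenever $u$ is among the first $n$ elements of $\Gamma$ and $p$ is a product of at most $k$ elements of $F_1\cup\dots\cup F_{n-1}$. This choice does not depend on the system.
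\item $\Gamma$ is an increasing union of finite subgroups $\Gamma_N$, and $F_N^i=\Gamma_N$.
\item $\Gamma$ is finitely generated, torsion free and nilpotent, and each $F_N^i$ is the box $\{|x_j|\le N^{d_j}\}$ in Mal'cev coordinates with weights $d_j$. The $j$-th coordinate of the group law is a polynomial of weighted degree at most $d_j$, so these boxes are tempered. For the same reason the $j$-th coordinate of $p^{-1}up$ is $O(N^{d_j-1})$, and multiplying a point of the box by this element changes its $j$-th coordinate by $O(N^{d_j-1})$.
\end{itemize}

Without \eqref{stable} the theorem fails already for $k=2$. Let $\Gamma$ be the union of the symmetric groups $S_n$, acting on $\{-1,1\}^{\mathbb{N}}$ by $(gx)(n)=x(g^{-1}n)$, and let $f(x)=x(1)$. Every subsequence of $(S_n)$ is tempered. The integral of
\[
\E_{g_1\in S_a}\E_{g_2\in S_b}f(g_1x)f(g_1g_2x)
\]
is the probability that $g_2$ fixes $g_1^{-1}(1)$. It equals $1/b$ if $a=b$, and it is at least $1-1/b$ if $a=b^2$. Taking $b=2^{4^N}$ and alternating between these two values of $a$ gives divergence.

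\begin{thebibliography}{99}

\bibitem{Assani}\textbf{I. Assani}: ``Pointwise convergence of averages along cubes II'', preprint (2003); see also ``Pointwise convergence of ergodic averages along cubes'', \textit{J. Anal. Math.} 110 (2010), 241--269.

\bibitem{Assani2}\textbf{I. Assani}: ``Pointwise convergence along cubes for measure preserving systems'', arXiv:math/0311274.

\bibitem{Austin1}\textbf{T. Austin}: ``On the norm convergence of non-conventional ergodic averages'', \textit{Ergodic Theory Dynam. Systems} 30 (2010), 321--338.

\bibitem{Austin2}\textbf{T. Austin}: ``Non-conventional ergodic averages for several commuting actions of an amenable group'', \textit{J. Anal. Math.} 130 (2016); arXiv:1309.4315.

\bibitem{Berend}\textbf{D. Berend}: ``Joint ergodicity and mixing'', \textit{J. Anal. Math.} 45 (1985), 255--284.

\bibitem{Bergelson}\textbf{V. Bergelson}: ``The multifarious Poincar\'e recurrence theorem'', in \textit{Descriptive Set Theory and Dynamical Systems}, Cambridge University Press (2000), 31--57.

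\bibitem{BL}\textbf{V. Bergelson and A. Leibman}: ``A nilpotent Roth theorem'', \textit{Invent. Math.} 147 (2002), 429--470.

\bibitem{BL2}\textbf{V. Bergelson and A. Leibman}: ``Failure of the Roth theorem for solvable groups of exponential growth'', \textit{Ergodic Theory Dynam. Systems} 24 (2004), 45--53.

\bibitem{Bourgain}\textbf{J. Bourgain}: ``Double recurrence and almost sure convergence'', \textit{J. Reine Angew. Math.} 404 (1990), 140--161.

\bibitem{CS}\textbf{P. Candela and B. Szegedy}: ``Nilspace factors for general uniformity seminorms, cubic exchangeability and limits'', \textit{Mem. Amer. Math. Soc.} 287 (2023).

\bibitem{Chu}\textbf{Q. Chu}: ``Convergence of multiple ergodic averages along cubes for several commuting transformations'', \textit{Studia Math.} 196 (2010); arXiv:0811.3953.

\bibitem{CF}\textbf{Q. Chu and N. Frantzikinakis}: ``Pointwise convergence for cubic and polynomial multiple ergodic averages of non-commuting transformations'', \textit{Ergodic Theory Dynam. Systems} 32 (2012); arXiv:1006.5239.

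\bibitem{DS}\textbf{S. Donoso and W. Sun}: ``Pointwise convergence of some multiple ergodic averages'', \textit{Adv. Math.} 330 (2018); arXiv:1609.02529.

\bibitem{Fr}\textbf{N. Frantzikinakis}: ``Multiple correlation sequences and nilsequences'', \textit{Invent. Math.} 202 (2015), 875--892.

\bibitem{GGY}\textbf{E. Glasner, Y. Gutman and X. Ye}: ``Higher order regionally proximal equivalence relations for general minimal group actions'', \textit{Adv. Math.} 333 (2018), 1004--1041.

\bibitem{Griesmer}\textbf{J. T. Griesmer}: ``Cubic ergodic averages for actions of amenable groups'', arXiv:0812.2017.

\bibitem{Host}\textbf{B. Host}: ``Ergodic seminorms for commuting transformations and applications'', \textit{Studia Math.} 195 (2009), 31--49.

\bibitem{Host-Kra}\textbf{B. Host and B. Kra}: ``Nonconventional ergodic averages and nilmanifolds'', \textit{Ann. of Math.} 161 (2005), 397--488.

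\bibitem{HSY}\textbf{W. Huang, S. Shao and X. Ye}: ``Strictly ergodic models and pointwise ergodic averages for cubes'', arXiv:1312.7213.

\bibitem{Lindenstrauss}\textbf{E. Lindenstrauss}: ``Pointwise theorems for amenable groups'', \textit{Invent. Math.} 146 (2001), 259--295.

\bibitem{OAI}\textbf{OpenAI}: ``Pointwise multiple ergodic averages for mixing transformations'', preprint (2026), github.com/openai/math.

\bibitem{Walsh}\textbf{M. Walsh}: ``Norm convergence of nilpotent ergodic averages'', \textit{Ann. of Math.} 175 (2012), 1667--1688.

\bibitem{ZK}\textbf{P. Zorin-Kranich}: ``Norm convergence of multiple ergodic averages on amenable groups'', \textit{J. Anal. Math.} 130 (2016), 219--241.

\end{thebibliography}
\end{document}
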